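\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title{Smooth classification of commuting maps with expanding homotopy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

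\begin{abstract}
Spatzier and Yang proved that a genuinely higher rank smooth action of $\Z^k_+$ containing an expanding map is smoothly conjugate to an affine action. We show that expansion is needed only up to homotopy. Any commuting $C^\infty$ maps of an infra-nilmanifold with expanding higher rank homotopy data are obtained from affine maps by conjugating with a $C^\infty$ homeomorphism. The maps may have critical points. If one homotopically expanding element has none, the conjugacy is a diffeomorphism. The main step is an entropy argument which produces a Lie group of symmetries of the semiconjugacy along each coarse Lyapunov leaf.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Smooth classification from homotopy data}
Let $N$ be a simply connected nilpotent Lie group. A \emph{nilmanifold} is a quotient $\Gamma\backslash N$ by a lattice. An \emph{infra-nilmanifold} is a quotient of $N$ by a freely acting group of affine maps in which a lattice of $N$ has finite index. Its \emph{affine endomorphisms} are the maps that lift to affine maps of $N$.

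By work of Shub \cite{Sh} and Gromov \cite{Gr}, an expanding map of a closed manifold is topologically conjugate to an affine endomorphism. Spatzier and Yang \cite[Theorem 1.2]{SY} proved that the conjugacy is smooth when the map belongs to a genuinely higher rank $C^\infty$ action of $\Z^k_+$.

A map that is merely homotopic to an expanding map has no such classification. It can have sinks or critical points, and in general it is only semiconjugate to its affine model. We show that in higher rank the homotopy data alone determine the action.

\begin{definition}\label{def}
Let $M$ be a closed manifold homotopy equivalent to an infra-nilmanifold, and let $\rho$ be an action of $\Z^k_+$ on $M$ by $C^\infty$ maps. We say that $\rho$ has \emph{expanding higher rank homotopy data} if the following holds. For some $q\ge1$ the action $a\mapsto\rho(qa)$ lifts to an action on a finite cover $\overline M$ with nilpotent fundamental group, the joint eigenvalues $\zeta:\Z^k_+\to\C$ of the lifted action on $H^1(\overline M,\C)$ never vanish, and
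\begin{enumerate}
\item[(E)] there is $a_0\in\Z^k_+$ with $|\zeta(a_0)|>1$ for every $\zeta$;
\item[(R)] every $\zeta$ takes two multiplicatively independent values.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $\rho$ be a $C^\infty$ action of $\Z^k_+$ on $M$ with expanding higher rank homotopy data. Then there are an action $\rho_l$ by affine endomorphisms of an infra-nilmanifold $\mathcal M$ and a homeomorphism $\psi:\mathcal M\to M$ of class $C^\infty$ such that
\[
\rho(a)\circ\psi=\psi\circ\rho_l(a)\qquad\text{for all }a\in\Z^k_+ .
\]
If $\rho(a_0)$ has no critical points, then $\psi$ is a $C^\infty$ diffeomorphism.
\end{theorem}

For example, two commuting $C^\infty$ local diffeomorphisms of $\T^d$ homotopic to multiplication by $6$ and by $12$ are simultaneously smoothly conjugate to affine maps. In particular they are expanding.

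Theorem \ref{main} contains the theorem of Spatzier and Yang, and the proof does not use their theorem. Indeed, the actions by covering maps treated in \cite{SY} lift as in Definition \ref{def} by \cite[Lemma 2.3]{SY}, and the expanding element gives (E). An eigenvalue violating (R) would give a quotient torus on which a finite index sub-semigroup acts by powers of one map, which genuine higher rank forbids. In \S\ref{sharp} we construct this quotient, show that (R) is necessary on tori, and show that critical points do occur.

\subsection{Related results}
Commuting expanding maps of the circle were studied by Sacksteder \cite{Sa}. For Anosov actions of $\Z^k$ on nilmanifolds, global rigidity is due to Fisher, Kalinin and Spatzier \cite{FKS} and to Rodriguez Hertz and Wang \cite{RHW}, and \cite{SY} adapts their methods. Later work includes that of Gogolev and Rodriguez Hertz \cite{GRH} on single expanding maps and of Damjanovi\'c and Zhang \cite{DZ} on Anosov actions with rank one factors. All of these results assume uniform hyperbolicity.

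Rigidity of abelian actions from homotopy data was first studied by Kalinin and Katok \cite{KK}. They considered invariant measures that project to Haar measure under the semiconjugacy, and proved absolute continuity when the linear action is Cartan. Katok and Rodriguez Hertz \cite{KRH} extended this to Anosov linear actions with simple and pairwise non-proportional exponents. These theorems concern diffeomorphisms, and their conclusions hold almost everywhere. We use the same measures, but we allow multiple and proportional exponents, resonances and Jordan blocks, and our conclusion holds on the whole manifold.

\subsection{Regularity of semiconjugacies}
We deduce Theorem \ref{main} from a statement in which the topology of $M$ is not prescribed.

\begin{theorem}\label{semi}
Let $\rho_l$ be an action of $\Z^k_+$ on $X=\Gamma\backslash N$ induced by automorphisms of $N$ that map $\Gamma$ into itself. Suppose that its joint eigenvalues on $H^1(X,\C)$ satisfy \textup{(E)} and \textup{(R)}. Let $\rho$ be an action of $\Z^k_+$ by $C^\infty$ maps on a closed connected manifold $M$ with $\dim M\le\dim X$. Let $\phi:M\to X$ be a continuous surjection with $\phi\circ\rho(a)=\rho_l(a)\circ\phi$ for all $a$. Then $\phi$ is a covering map, and its local inverses are $C^\infty$.
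\end{theorem}

Several ideas in the proof come from elsewhere. Using a Weyl chamber wall to obtain a transitive group on a leaf goes back to Katok and Spatzier \cite{KSp}. The coordinates of \S\ref{prelim} are a version of the normal forms of Guysinsky and Katok \cite{GK}, Melnick \cite{Me}, and Kalinin and Sadovskaya \cite{KSa}. We construct them directly, as in the parametrization method \cite{CFL}, because our maps may be singular. We use the theorem of Green and Tao much as in \cite{GS,SY}. The choice of scale in \S\ref{entropy} is in the spirit of Tao's entropy decrement argument \cite{Ta}.

\subsection{Organization of the paper}
In \S\ref{prelim} we reduce Theorem \ref{main} to Theorem \ref{semi} and construct coarse Lyapunov leaves. In \S\ref{equi} we prove an equidistribution result for the linear action. In \S\ref{leaves} we show that $\phi$ is a diffeomorphism along almost every coarse Lyapunov leaf. The proof of Theorem \ref{semi} is completed in \S\ref{regularity}, and \S\ref{sharp} contains examples.

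\begin{notation}
We write $B(r)$ for the closed Euclidean ball of radius $r$ about $0$, and $|b|$ for the $\ell^1$ norm of $b\in\Z^k$. For a polynomial map $g$, $\|g\|$ is the largest absolute value of its coefficients. Nilpotent groups carry left-invariant Riemannian metrics, and polynomials on them are taken in exponential coordinates. The symbols $H$ and $I$ denote Shannon entropy and mutual information.
\end{notation}

\section{Preliminaries on semiconjugacies and solenoids}\label{prelim}

\subsection{Reduction to nilmanifolds}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{semi}]
Let $\Pi=\pi_1(M)$, and realize $\Gamma=\pi_1(\overline M)$ as a lattice in $N$. A homotopy equivalence $\overline M\to X=\Gamma\backslash N$ lifts to a $\Gamma$-equivariant map $\iota:\widetilde M\to N$. Homology modulo $2$ shows that $\dim M=\dim X$ and that every continuous $\Gamma$-equivariant map $\widetilde M\to N$ is onto.

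Let $F$ be any lift to $\widetilde M$ of any $\rho(a)$. This includes the elements of $\Pi$. It induces an endomorphism $F_*$ of $\Pi$, whose restriction to $\Gamma\cap F_*^{-1}\Gamma$ extends uniquely to an endomorphism $A_F$ of $N$. We have $A_{FF'}=A_FA_{F'}$. Let $F_0$ cover the given lift of $\rho(qa_0)$ to $\overline M$. The eigenvalues of $A=A_{F_0}$ are products of the numbers $\zeta(a_0)$, so $A$ is expanding. As in Franks \cite{Fr}, the limit $\tilde\phi=\lim_jA^{-j}\iota F_0^j$ exists uniformly, is $\Gamma$-equivariant, and satisfies $\tilde\phi F_0=A\tilde\phi$.

Put $\beta_F(x)=A_F(\tilde\phi x)^{-1}\tilde\phi(Fx)$. This function is invariant under a finite index subgroup of $\Gamma$, hence bounded. Since $\beta_{\gamma F}=\gamma\beta_F$ for $\gamma\in\Gamma$, the diameter of the image of $\beta_{F'}$ is bounded over $F'\in\Pi F$. Write $F_0^jF=F_jF_0^j$ with $F_j\in\Pi F$. Then $A^j\beta_F=\beta_{F_j}\circ F_0^j$, and since $A$ is expanding, $\beta_F$ is constant. Thus $\tilde\phi$ semiconjugates every $F$ to an affine map.

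In particular the action on $\overline M$ is semiconjugate to an affine action on $X$. The latter preserves the finite nonempty set of fixed points of $A$ in $X$. A common power of the generators makes each of them idempotent on this set, and commuting idempotents have a common fixed point. We translate this point to the origin, which replaces $\Gamma$ by a conjugate, and apply Theorem \ref{semi} to these powers. It follows that $\tilde\phi$ is a homeomorphism with $C^\infty$ inverse. It carries $\Pi$ to a freely acting group of affine maps, and $\tilde\phi^{-1}$ descends to the required map $\psi:\mathcal M=\Pi\backslash N\to M$.

The set of regular points of $\psi$ is open, and it is nonempty by Sard's theorem. If $\rho(a_0)$ has no critical points, this set is forward invariant under the expanding map $\rho_l(a_0)$, so it is all of $\mathcal M$.
\end{proof}

\subsection{Standing assumption}
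Until \S\ref{sharp} we work in the setting of Theorem \ref{semi}, with $d=\dim M$ and $d_X=\dim X$. Replacing $a_0$ by $ja_0+(1,\dots,1)$ with $j$ large, we assume that all coordinates of $a_0$ are positive. Put $f=\rho(a_0)$ and $A=\rho_l(a_0)$.

We extend $\rho_l$ to an action of $\Z^k$ on $N$, with Lyapunov decomposition $\n=\bigoplus\n^\lambda$, $\lambda\in(\R^k)^*$. Every exponent $\lambda$ of $\rho_l$ is positive on $a_0$. For such an exponent $\chi$, let $[\chi]$ be the ray $\R_{>0}\chi$, and let $N^{[\chi]}$ be the connected subgroup with Lie algebra $\bigoplus_{\lambda\in[\chi]}\n^\lambda$.

By the chain rule there is $\Lambda>1$ such that the derivatives of order $r$ of $\rho(b)$ are at most $C_r\Lambda^{r|b|}$. The map $\phi$ is $\theta$-H\"older for some $\theta\in(0,1]$. Indeed, if $\dist(x,y)\le\epsilon\Lambda^{-j|a_0|}$ with $\epsilon$ small, then the $A$-orbits of $\phi(x)$ and $\phi(y)$ stay close for time $j$, so $\dist(\phi(x),\phi(y))$ is exponentially small in $j$.

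\subsection{The solenoid and its good points}
Let
\[
\s(M)=\{x=(x_c)_{c\in\Z^k}\in M^{\Z^k}:\ x_{c+b}=\rho(b)x_c\text{ for all }c\in\Z^k,\ b\in\Z^k_+\}.
\]
The group $\Z^k$ acts on this compact space by $(bx)_c=x_{b+c}$. Let $\nu$ be the Haar probability measure on $X$. The probability measures on $M$ that project to $\nu$ form a nonempty compact convex $\rho$-invariant set, so one of them is $\rho$-invariant. Lift it to $\s(M)$ and take a typical ergodic component $\mu$. Since $\nu$ is ergodic, $\phi(x_c)$ has law $\nu$ under $\mu$ for every $c$.

Throughout, $n$ is an integer tending to infinity, and all constants are fixed before $n$. We say that a property holds for \emph{good} $x$ if it holds on sets of $\mu$-measure tending to $1$. Bounds $o(n)$ are uniform on these sets. Since $\mu$ is invariant, we may impose boundedly many such properties on boundedly many translates $bx$, where $b$ may depend on $n$. Any finite measurable function is at most $n$ at good points. Almost every point is good for infinitely many $n$.

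\subsection{Lyapunov exponents and formal coordinates}
We use the following form of Oseledets' theorem, due to Froyland, Lloyd and Quas \cite{FLQ}. A bounded measurable cocycle $J$ of possibly singular matrices, over an invertible ergodic probability preserving map $S$, has a measurable splitting into spaces $V^s$, $s\in\R\cup\{-\infty\}$, such that $JV^s_x\subset V^s_{Sx}$ and all nonzero vectors of $V^s$ have exponent $s$. For finite $s$ the cocycle on $V^s$ is invertible, and all its singular values grow at rate $s$. If $S$ is not ergodic, we apply this on ergodic components.

A measurable linear map $U$ that intertwines two such cocycles $J,J'$ respects the splittings. To see this, replace $U$ by its component from $V^s$ to $V'^{s'}$. If $s>s'$, then $U_{S^nx}=J'^nU_x(J^n)^{-1}$. If $s<s'$, then $U_x=(J'^n)^{-1}U_{S^nx}J^n$. In both cases Poincar\'e recurrence gives $U=0$.

For $R\ge1$ let $\J_x$ be the space of $R$-jets at $x_0$ of functions vanishing at $x_0$. For $b\in\Z^k_+$ let $J(b,x):\J_{bx}\to\J_x$ be the pull-back by $\rho(b)$.

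\begin{lemma}\label{formal}
There are $\chi_1,\dots,\chi_d\in(\R^k)^*\cup\{-\infty\}$ and a measurable family of formal coordinates $z=(z_1,\dots,z_d)$ at $x_0$ with the following properties for every $R$. Give $z^\beta$ the weight $\sum_{\beta_i>0}\beta_i\chi_i$, and let $\J^\lambda_x$ be the span of the monomials of weight $\lambda$.
\begin{enumerate}
\item $J(b,x)$ maps $\J^\lambda_{bx}$ into $\J^\lambda_x$. For $\lambda\neq-\infty$ this restriction $J^\lambda(b,x)$ is invertible, and so extends to a cocycle over $\Z^k$.
\item If $\lambda\ne-\infty$ and $|b|/n$ is bounded, then $\|J^\lambda(b,x)^{\pm1}\|\le e^{\pm\lambda(b)+o(n)}$ for good $x$.
\item For each fixed $C$ we have $\|J^{-\infty}(na_0,x)\|\le e^{-Cn}$ for good $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a continuous norm on the jet bundle, and split $\J$ for the cocycle $J(a_0,\cdot)$ over the shift by $-a_0$. For each generator $e_i$, the map $J(e_i,\cdot)$ commutes with this cocycle, so it respects the splitting. Since $a_0-e_i\in\Z^k_+$, the map $J(a_0,\cdot)$ factors through $J(e_i,\cdot)$ in either order. Hence $J(e_i,\cdot)$ is invertible on the spaces with finite exponent, and by ergodicity the exponents and their multiplicities are constant.

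On these spaces $\log|\det J(a_0,\cdot)|$ is bounded above and has a finite constant Birkhoff limit, so it is integrable. Therefore $\log\|J(e_i,\cdot)^{-1}\|$ is integrable there. Splitting further for each generator in turn gives spaces $\J^\lambda$ satisfying (1) and (3). We get (2) by writing $J^\lambda(b,x)$ as a product of $k$ factors, one along each coordinate axis.

Multiplication of jets is equivariant, and so is truncation from order $R+1$ to order $R$. Hence $\J^\lambda\J^{\lambda'}\subset\J^{\lambda+\lambda'}$, and truncation is onto in each weight. Choose measurably a homogeneous basis of the $1$-jets, and lift it homogeneously to all orders. The monomials in the resulting $z_i$ form a homogeneous basis of each $\J_x$.
\end{proof}

We call the $\chi_i$ the \emph{exponents of $\mu$}. Truncating $z$ at order $R$ in geodesic normal coordinates gives a smooth chart centered at $x_0$, which we call the \emph{chart of $x$}. For good $x$ it is defined on a ball of radius $e^{-o(n)}$, and its derivatives and those of its inverse, up to any fixed order, are at most $e^{o(n)}$. In particular (2) and (3) also hold in the monomial bases.

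\subsection{Unstable and coarse Lyapunov leaves}
Let $E^u\subset\R^d$ be the coordinate subspace given by the indices with $\chi_i(a_0)>0$. Let $\Delta(b)=\operatorname{diag}(e^{\chi_i(b)})$ act on $E^u$. The series $z_i\circ\rho(b)$ has weight $\chi_i$. Its restriction to $E^u$ is therefore a polynomial, and it vanishes unless $\chi_i(a_0)>0$.

So $\rho(b)$ formally preserves $E^u$, and acts on it by a polynomial map $P(b,x)$ that fixes $0$ and commutes with every $\Delta(c)$. The formal inverse also commutes with every $\Delta(c)$, so it is polynomial too. Thus $P$ extends to a cocycle over $\Z^k$ of polynomial automorphisms of bounded degree. By Lemma \ref{formal}, if $|b|/n$ is bounded, then for good $x$
\begin{equation}\label{PQ}
P(b,x)=Q(b,x)\Delta(b)=\Delta(b)Q(b,x),\qquad \|Q(b,x)^{\pm1}\|\le e^{o(n)}.
\end{equation}

\begin{lemma}\label{W}
There is a measurable family of $C^\infty$ maps $W_x:E^u\to M$ such that
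\[
\rho(b)\circ W_x=W_{bx}\circ P(b,x)\qquad(b\in\Z^k_+),
\]
$W_x(0)=x_0$, and the Taylor series of $z\circ W_x$ at $0$ is the inclusion $E^u\subset\R^d$.
\end{lemma}

\begin{proof}
Fix $r$, take $R\ge r$, and let $W^R_x$ be the inverse of the chart of $x$, restricted to $E^u$. Let $\Omega$ be a set on which the charts have uniform size and uniform $C^{R+1}$ bounds, and which $x^{-j}=(-ja_0)x$ visits with positive frequency. Along these visits, $P_j=P(-ja_0,x)$ eventually satisfies $\|P_j\|\le e^{-cj}$, with $c>0$ independent of $R$. Put $U_j=f^j\circ W^R_{x^{-j}}\circ P_j$.

Consecutive visits $j<j'$ satisfy $j'-j=o(j)$. The maps
\[
f^{j'-j}\circ W^R_{x^{-j'}}\qquad\text{and}\qquad W^R_{x^{-j}}\circ P((j'-j)a_0,x^{-j'})
\]
have the same $R$-jet at $0$, and have $C^{R+1}$ norm $e^{o(j)}$ on a ball of radius $e^{-o(j)}$. After composition on the right with $P_{j'}$ they are therefore $e^{-cRj}$-close in $C^r$ on any fixed compact set. Composition on the left with $f^j$ turns them into $U_{j'}$ and $U_j$, and costs a factor $e^{C_rj}$. So if $cR>C_r$, the maps $U_j$ converge in $C^r$ on compact sets.

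The same comparison shows that the limit $W_x$ depends neither on $\Omega$ nor on large $R$. Applied to $\rho(b)\circ W^R_{x^{-j}}$ and $W^R_{bx^{-j}}\circ P(b,x^{-j})$, it gives the equivariance. Finally, every $U_j$ has the same $R$-jet as $W^R_x$.
\end{proof}

Define the continuous map $h_x:E^u\to N$ by $h_x(0)=e$ and $\phi(W_x(w))=\phi(x_0)h_x(w)$. Uniqueness of lifts gives
\begin{equation}\label{heq}
h_{bx}\circ P(b,x)=\rho_l(b)\circ h_x\qquad(b\in\Z^k).
\end{equation}
For good $x$, the map $h_x$ has $\theta$-H\"older constant $e^{o(n)}$ on $B(1)$. Taking $b$ in \eqref{heq} to be a large negative multiple of $na_0$, we see that for each $C$ there is $C'$ such that, for good $x$,
\begin{equation}\label{holder}
h_x\text{ has $\theta$-H\"older constant at most }e^{C'n}\text{ on }B(e^{Cn}).
\end{equation}

For an exponent $\chi$ of $\rho_l$, let $E^{[\chi]}\subset E^u$ be the coordinate subspace given by the indices with $\chi_i\in[\chi]$. At this stage it could be zero. It is preserved by $P$, and
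\[
h_x(E^{[\chi]})\subset N^{[\chi]}.
\]
Indeed, given an exponent $\lambda\notin[\chi]$ of $\rho_l$, choose $b\in\Z^k$ with $\chi(b)<0<\lambda(b)$. For $w\in E^{[\chi]}$, formulas \eqref{PQ} and \eqref{heq} show that $\rho_l(nb)h_x(w)\to e$ along the $n$ for which $x$ is good. Hence $\log h_x(w)$ has no component in $\n^\lambda$.

We will use the following observation twice.

\begin{lemma}\label{zoom}
Let $P_n,P_n'$ be polynomial maps of bounded degree with $\|P_n\|\le e^{Cn}$ and $\|P'_n\|\le e^{-cn}$, where $c>0$. Let $r>C/c$ be an integer, and let $F_n$ have $C^{r+1}$ norm $e^{o(n)}$ on a fixed ball about $0$. Then $P_n\circ F_n\circ P_n'$ differs from a polynomial of bounded degree by $o(1)$, uniformly on compact sets.
\end{lemma}

\begin{proof}
Replace $F_n$ by its Taylor polynomial of degree $r$. The error is at most $e^{Cn-c(r+1)n+o(n)}$.
\end{proof}

\subsection{Outline of the proof}
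Nothing is known yet about the exponents of $\mu$, and $h_x:E^{[\chi]}\to N^{[\chi]}$ could a priori be a Peano curve. We exclude this by showing that every translation of $N^{[\chi]}$ is induced by a polynomial symmetry of $h_x$.

Moving $x$ along $\ker\chi$ changes this map only by subexponential changes of coordinates. So its shape can be read at a distant time on $\ker\chi$, and by \S\ref{equi} this reading says almost nothing about $\phi(x_0)$. If there were too few symmetries, the shape and the past of the orbit would predict a definite part of its future. This would happen at every scale, and there is not enough entropy for that.

Once $h_x$ is known to have a polynomial inverse along each coarse Lyapunov leaf, we show that it has a polynomial inverse on all of $N$. This gives a global smooth section of $\phi$.

\section{Exponential equidistribution along a Weyl chamber wall}\label{equi}

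This is the only section in which (R) is used. A \emph{horizontal character} of $\Gamma\backslash N$ is a homomorphism $\eta:N\to\R$ with $\eta(\Gamma)\subset\Z$. We need the following case of a theorem of Green and Tao.

\begin{theorem}[See {\cite[Theorem 2.9]{GT}}]\label{GT}
For each nilmanifold $\Gamma'\backslash N'$ there is $C$ with the following property. Let $0<\epsilon<1/2$, $u\in N'$ and $J\ge1$, and suppose that some Lipschitz function $F$ satisfies
\[
\Big|\frac1J\sum_{j=1}^JF(\Gamma'u^j)-\int F\Big|>\epsilon\|F\|_{\mathrm{Lip}}.
\]
Then there is a horizontal character $\eta$ with $0<|\eta|\le\epsilon^{-C}$ and $\dist(\eta(u),\Z)\le\epsilon^{-C}/J$.
\end{theorem}

\begin{proposition}\label{mixing}
Let $0\ne\chi\in(\R^k)^*$. There is $b\in\ker\chi$ such that for each $m$ there is $C_m$ with the following property. Let $0<\delta<1/2$ and $s\ge C_m\log(1/\delta)$, and let $b_i\in\Z^k$ be the integer part of $isb$. Then for all $c\in\Z^k$ and all Borel sets $D_1,\dots,D_m\subset X$ of diameter at most $\delta$,
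\[
\mu\{x:\phi(x_{c+b_i})\in D_i\text{ for }1\le i\le m\}\le C_m\delta^{md_X}.
\]
\end{proposition}

\begin{proof}
Fix a composition series of the $\Z^k$-module $\operatorname{Hom}(\Gamma,\Q)=H^1(X,\Q)$. Each factor is a number field $\K$, on which $\Z^k$ acts through an eigenvalue $\zeta:\Z^k\to\K^\times$. Each place $v$ of $\K$ gives a linear functional $\lambda_v=\log|\zeta|_v$. The logarithmic embedding of a finitely generated subgroup of $\K^\times$ has discrete image and finite kernel. So by (R) the $\lambda_v$ are not all multiples of $\chi$. Choose $b\in\ker\chi$ such that for each factor some $\lambda_v(b)$ is nonzero. By the product formula, some $\lambda_v(b)$ is then positive.

Suppose that $\eta_1,\dots,\eta_m$ are horizontal characters, not all zero, with $|\eta_i|\le B$, $B\ge2$, and
\begin{equation}\label{relation}
\sum_i\eta_i\circ\rho_l(b_i)=0 .
\end{equation}
We claim that $s=O(\log B)$. Take the smallest term of the series that contains all the $\eta_i$, and project to its top factor. We get $\sum\zeta(b_i)\xi_i=0$, where the $\xi_i$ are not all zero, lie in a fixed lattice of $\K$, and have size $O(B)$. Fix a place $v$ with $\lambda_v(b)>0$. By the product formula, each nonzero $\xi_i$ satisfies $\big|\log|\xi_i|_v\big|=O(\log B)$. Also $\log|\zeta(b_i)|_v=is\lambda_v(b)+O(1)$. If $s/\log B$ were large, the last nonzero term would dominate the sum. This proves the claim.

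By invariance of $\mu$ we may assume that all $c+b_i$ lie in $\Z^k_+$. Put $A_i=\rho_l(c+b_i)$. The law of $(\phi(x_{c+b_i}))_i$ is the image $\nu'$ of $\nu$ under $(A_1,\dots,A_m):X\to X^m$. Choose $u\in N$ with $\eta(u)\notin\Z$ for all nonzero horizontal characters $\eta$. By Theorem \ref{GT} the sequence $\Gamma u^j$ equidistributes for $\nu$. So the powers of $(A_1u,\dots,A_mu)$ equidistribute for $\nu'$.

Let $\epsilon=\delta^{md_X+1}$, and suppose that $|\nu'(F)-\nu^m(F)|>\epsilon\|F\|_{\mathrm{Lip}}$ for some $F$. Apply Theorem \ref{GT} on $X^m$ and let $J\to\infty$. We obtain $\eta_i$, not all zero and of size $\epsilon^{-O(1)}$, with $\sum\eta_i(A_iu)\in\Z$. By the choice of $u$ this implies \eqref{relation}, which is impossible if $C_m$ is large. So $|\nu'(F)-\nu^m(F)|\le\epsilon\|F\|_{\mathrm{Lip}}$ for all $F$. It remains to take $0\le F\le1$ equal to $1$ on $\prod D_i$, supported in the $\delta$-neighborhood of this set, and with Lipschitz norm $O(1/\delta)$.
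\end{proof}

For $0<\delta<1$ fix Borel partitions $\D_\delta$ of $X$ and of $M$ into sets of diameter at most $\delta$, each containing an open ball of radius $\delta/4$. Let $D_{c,\delta}(x)$ be the atom of $\D_\delta$ that contains $\phi(x_c)$.

\begin{corollary}\label{indep}
Fix $\chi\neq0$ and $C\ge1$. For each $n$ let $Z_0$ be a measurable function on $\s(M)$ with at most $e^{Cn}$ values, and let at most $C$ pairs $(c,\delta)$ with $e^{-Cn}\le\delta<1/2$ be given. Then for large $n$ there is $t\in\Z^k$, with $|t|/n$ and $\chi(t)$ bounded, such that $Z(x)=Z_0(tx)$ satisfies
\[
H(D_{c,\delta}\mid Z)\ge d_X\log(1/\delta)-n
\]
for all the given pairs.
\end{corollary}

\begin{proof}
Take $m>4C^2$ and $s=C_mCn$ in Proposition \ref{mixing}. For each pair,
\[
\sum_{i=1}^mH(D_{c+b_i,\delta}\mid Z_0)\ge H\big((D_{c+b_i,\delta})_{i\le m}\big)-H(Z_0)\ge md_X\log(1/\delta)-Cn-O(1).
\]
Each term on the left is at most $d_X\log(1/\delta)+O(1)$. Summing the deficits over the pairs, we find one $i$ for which all deficits are at most $n$. Take $t=-b_i$.
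\end{proof}

\section{Coarse Lyapunov leaves and their symmetries}\label{leaves}

Fix an exponent $\chi$ of $\rho_l$, and write $E=E^{[\chi]}$ and $V=N^{[\chi]}$. In this section $h_x$ denotes the restriction $E\to V$.

Choose $a\in\Z^k$ with $\chi(a)>0$ whose direction is close to a generic direction in $\ker\chi$. Let $\tau$ be the largest value of $\lambda(a)$ over the exponents $\lambda\in[\chi]$ of $\mu$ and of $\rho_l$, and put $\sigma=2\tau/\theta$. We can arrange that, for the finite exponents $\lambda$ of $\mu$ and of $\rho_l$,
\[
1\le\lambda(a)\le\tau\ \text{ if }\lambda\in[\chi],\qquad |\lambda(a)|\ge\sigma\ \text{ if }\lambda\notin\R\chi .
\]
Let $\n^{uu}$ be the sum of the $\n^\lambda$ with $\lambda(a)\ge\sigma$, and put $d^u=\dim V+\dim\n^{uu}$. This is the unstable dimension of $\rho_l(a)$.

Call a monomial $w^\beta$ in the $i$th component of a map $E\to E$ \emph{sub-resonant} if $\sum_j\beta_j\chi_j(a)\le\chi_i(a)$. Constants are included. There is $\gamma\in(0,1]$ such that every other monomial satisfies $\sum_j\beta_j\chi_j(a)\ge\chi_i(a)+\gamma$.

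Let $\G$ be the set of polynomial maps $g:E\to E$ with only sub-resonant monomials and with $Dg(0)$ invertible. Each component of such a map is a linear function of the variables of its own weight plus a polynomial in the variables of lower weight. So $\G$ is a Lie group, and the coefficients of $g^{-1}$ are polynomials in those of $g$ and in $1/\det Dg(0)$. It contains the restrictions of all $P(b,x)$ and $Q(b,x)$. Let $G_x$ be the identity component of the closed subgroup
\[
\{(g,v)\in\G\times V:\ h_x(gw)=v\,h_x(w)\text{ for all }w\in E\}.
\]

\begin{theorem}\label{sym}
For almost every $x$, the projection $G_x\to V$ is onto.
\end{theorem}

\subsection{Approximate symmetries}
The first lemma uses the argument of Cartan's closed subgroup theorem.

\begin{lemma}\label{few}
Suppose that $G_x\to V$ is not onto. Then there is an integer $q$ such that for every $\delta\in(0,1)$ the following set is covered by $q\delta^{1-\dim V}$ balls of radius $\delta$: the set of $v\in V$ for which some $(g,v)$ within distance $1/q$ of the identity satisfies
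\[
\dist(h_x(gw),v\,h_x(w))\le2\delta\qquad\text{for all }w\in B(q).
\]
\end{lemma}

\begin{proof}
For $l=(g,v)$ put $\varepsilon(l,w)=\dist(h_x(gw),vh_x(w))$. By left invariance of the metric,
\[
\varepsilon(l'l,w)\le\varepsilon(l',gw)+\varepsilon(l,w),\qquad \varepsilon(sl,w)=\varepsilon(l,w)\quad(s\in G_x).
\]
Let $\mathfrak m$ be a complement to the Lie algebra of $G_x$ in that of $\G\times V$. We claim that for some $q_0$,
\[
|\xi|\le q_0\sup_{w\in B(q_0)}\varepsilon(\exp\xi,w)\qquad\text{whenever }\xi\in\mathfrak m,\ |\xi|\le1/q_0 .
\]
Otherwise there are $0\ne\xi_i\to0$ in $\mathfrak m$ with $\varepsilon(\exp\xi_i,\cdot)\le|\xi_i|/i$ on $B(i)$, and we may assume that $\xi_i/|\xi_i|\to\xi$. Fix $t>0$ and $w$, and let $m_i$ be the integer part of $t/|\xi_i|$. For large $i$, subadditivity gives $\varepsilon(\exp(m_i\xi_i),w)\le t/i$. Hence $\exp(t\xi)\in G_x$ for all $t$, a contradiction.

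Every $(g,v)$ near the identity equals $s\exp\xi$, with $s$ in a fixed compact subset of $G_x$ and $\xi\in\mathfrak m$ small. By the claim, the elements $v$ in the statement lie within $O(\delta)$ of a fixed compact piece of a submanifold of dimension less than $\dim V$.
\end{proof}

\subsection{Comparing the leaves of two nearby orbits}
For the rest of this section, constants implied in $O(n)$ depend only on the data fixed so far. They do not depend on the integers $\ell$, $T$, $L$ introduced below, nor on the order $R$ of the charts. Those integers affect only the terms $o(n)$ and the meaning of ``good''.

Write $x^j=(jna)x$ and $c_j=jna-na_0$, and write $a=a^+-a^-$ with $a^\pm\in\Z^k_+$. We say that $y\in\s(M)$ \emph{follows $x$ at time $j$} if
\[
\dist(x_{c_j},y_{c_j})\le2e^{-C_0n}.
\]
We fix the constant $C_0$ so large that this has two consequences. First,
\begin{equation}\label{C0}
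\Lambda^{|b|}\dist(x_c,y_c)\le e^{-2n}\qquad\text{for }c\in\{c_j,jna\},\ b\in\{na_0,na^+,na^-\}.
\end{equation}
Second, $\phi(y_{jna})=\phi(x_{jna})u_j$, where the logarithms of $u_j\in N$ and of $\rho_l(na^\pm)u_j$ have norm at most $e^{-n}$. Note that $jna+na^+=(j+1)na+na^-$. So if $y$ follows $x$ at times $j$ and $j+1$, then
\begin{equation}\label{u}
u_{j+1}=\rho_l(na)u_j .
\end{equation}

\begin{lemma}\label{shadow}
Fix integers $T\ge\ell\ge1$, and take $R$ large in terms of $T$. Let $x$ be good. Let $y\in\s(M)$ be any point that follows $x$ at times $0,\dots,T$ and satisfies $\dist(x_0,y_0)\le2e^{-\sigma\ell n}$. Then the coordinates of $y_{(T-\ell)na}$ in the chart of $x^{T-\ell}$ satisfy
\[
|z_i|\le e^{-\chi_i(a)\ell n+o(n)}\ \text{ if }\chi_i\in[\chi],\qquad |z_i|\le e^{-\sigma\ell n+o(n)}\ \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\chi_i$. Let $m_c$ be the vector of values at $y_c$ of the monomials of weight $\lambda$ and degree between $1$ and $R$ in the chart of $cx$. The coordinate $z_i$ is one of its entries. For $c$ and $b$ as in \eqref{C0}, Taylor's formula gives
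\[
|m_{c+b}-J^\lambda(b,cx)^{\top}m_c|\le e^{o(n)}\big(\Lambda^{|b|}\dist(x_c,y_c)\big)^{R+1}\le e^{-Rn}.
\]
If $\lambda=-\infty$, we take $c=c_{T-\ell}$ and $b=na_0$, and apply Lemma \ref{formal}(3).

If $\lambda$ is finite, we use the estimate with $(c,b)=(jna,na^+)$ and with $(c,b)=((j+1)na,na^-)$. This gives
\[
|m_{(j+1)na}-J_jm_{jna}|\le e^{-Rn+O(n)},\qquad\|J_j^{\pm1}\|\le e^{\pm\lambda(a)n+o(n)},
\]
for some matrices $J_j$. For large $R$, the errors accumulated over $T$ steps in either direction are below $e^{-\sigma\ell n}$. If $\lambda(a)\le0$, we iterate forward from $|m_0|\le e^{-\sigma\ell n+o(n)}$. If $\lambda(a)>0$, we iterate backward $\ell$ times from $|m_{Tna}|\le1$. In the latter case either $\lambda\in[\chi]$ or $\lambda(a)\ge\sigma$.
\end{proof}

\begin{lemma}\label{closing}
There are $\kappa\in(0,1)$ and $\ell_0$ with the following property. Fix integers $\ell\ge\ell_0$ and $T\ge\sigma\ell$, and put $\delta=e^{-\kappa\ell n}$. Let $x,x'$ be good points with
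\[
\dist(x_{c_j},x'_{c_j})\le e^{-C_0n}\quad(0\le j\le T),\qquad\dist(x_0,x'_0)\le e^{-\sigma\ell n},
\]
and let $u_j$ be the corresponding displacements. Then there is $(g,v)\in\G\times V$ with $\|g^{\pm1}\|\le e^{O(n)}$ and $|\log v|\le1$ such that
\begin{enumerate}
\item $\dist(h_{x^T}(gw),v\,h_{x'^T}(w))\le\delta/2$ for $w\in B(e^{\kappa n})$;
\item $\log u_T$ lies within $\delta$ of $\log v+\n^{uu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j=T-\ell$ and $\Delta=\Delta(\ell na)|_E$, and let $z$ be the chart of $x^j$. The map $F=z\circ W_{x'^j}|_E$ is defined on $B(e^{-n})$. Its derivatives up to any fixed order are at most $e^{o(n)}$, and $|DF(0)w|\ge e^{-o(n)}|w|$. Put $\Psi=F\circ\Delta^{-1}$. We denote components in $\R^d=E\oplus E^\perp$ by superscripts.

\emph{The leaf of $x'$ follows $x$.} For $w\in B(e^{-C_0n})$ define $y\in\s(M)$ by
\[
y_c=W_{cx'}\big(P(c-jna,x'^j)\Delta^{-1}w\big).
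\]
The argument of $W_{cx'}$ has the form $Q\Delta(c-Tna)w$. The weights of $E$ are positive on $a_0$ and at least $1$ on $a$. So \eqref{PQ} gives $\dist(y_{c_i},x'_{c_i})\le e^{-C_0n}$ for $0\le i\le T$, and $\dist(y_0,x'_0)\le e^{-Tn}\le e^{-\sigma\ell n}$. Lemma \ref{shadow} applies to $y$ and yields
\begin{equation}\label{small}
|\Psi^\perp|\le e^{-\sigma\ell n+o(n)},\qquad|\Delta\Psi^E|\le e^{o(n)}\qquad\text{on }B(e^{-C_0n}).
\end{equation}

\emph{The transition map is almost in $\G$.} Fix an integer $r\ge2\sigma$, and let $p$ be the Taylor polynomial of $\Psi$ of degree $r$. Since $\Delta^{-1}B(e^n)\subset B(e^{-(\ell-1)n})$, we have $|\Psi-p|\le e^{-\sigma\ell n}$ on $B(e^n)$ when $\ell\ge2$. The degree $r$ does not depend on $\ell$, so \eqref{small} implies
\[
\|p^\perp\|\le e^{-\sigma\ell n+O(n)},\qquad\|\Delta p^E\|\le e^{O(n)}.
\]
Now $\Delta p^E$ is the Taylor polynomial of $\Delta F^E\Delta^{-1}$. Hence its coefficients that are not sub-resonant are at most $e^{-\gamma\ell n+o(n)}$. Let $g_0$ be its sub-resonant part. As $\sigma-\tau\ge\gamma$, we get
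\begin{equation}\label{large}
|\Psi^\perp|\le e^{-\sigma\ell n+O(n)},\qquad|\Delta\Psi^E-g_0|\le e^{-\gamma\ell n+O(n)}\qquad\text{on }B(e^n).
\end{equation}
Next, $\|DF^\perp(0)\|\le e^{-(\sigma-\tau)\ell n+O(n)}$. So for $\ell_0$ large, $|\det DF^E(0)|\ge e^{-o(n)}$. The matrix $Dg_0(0)$ has entries at most $e^{O(n)}$, and differs from $\Delta DF^E(0)\Delta^{-1}$ by at most $e^{-\gamma\ell n+o(n)}$. Increasing $\ell_0$, we obtain $|\det Dg_0(0)|\ge e^{-o(n)}$. Thus $g_0\in\G$ and $\|g_0^{\pm1}\|\le e^{O(n)}$.

\emph{Passing to $N$.} For $\ell_0$ large, $|\Psi^E|\le e^{-n}$ on $B(e^n)$. By Lemma \ref{W}, $z\circ W_{x^j}$ agrees with the inclusion to order $R$, and we may take $R\ge\sigma\ell$. So \eqref{large} gives
\[
\dist\big(W_{x'^j}(\Delta^{-1}w),W_{x^j}(\Psi^E(w))\big)\le e^{-\sigma\ell n+O(n)}\qquad(w\in B(e^n)).
\]
Apply $\phi$, and recall that $\theta\sigma=2\tau$. All the group elements involved are close to $e$, so
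\[
\dist\big(u_jh_{x'^j}(\Delta^{-1}w),h_{x^j}(\Psi^E(w))\big)\le e^{-2\tau\ell n+O(n)}.
\]
At $w=0$ this says that $u_j$ is within $e^{-2\tau\ell n+O(n)}$ of $v_0=h_{x^j}(\Psi^E(0))\in V$. We may therefore replace $u_j$ by $v_0$ in the last estimate.

Put $v=\rho_l(\ell na)v_0$. On each $\n^\lambda$ outside $\n^{uu}$, the automorphism $\rho_l(\ell na)$ has norm at most $e^{\tau\ell n+o(n)}$. By \eqref{u}, the components of $\log u_T-\log v$ outside $\n^{uu}$ are thus at most $e^{-\tau\ell n+O(n)}$. Also, with $Q=Q(\ell na,x^j)$ and $Q'=Q(\ell na,x'^j)$, formula \eqref{heq} gives
\[
\dist\big(v\,h_{x'^T}(Q'w),h_{x^T}(Q\Delta\Psi^E(w))\big)\le e^{-\tau\ell n+O(n)}\qquad(w\in B(e^n)).
\]
By \eqref{holder} and \eqref{large}, replacing $\Delta\Psi^E$ by $g_0$ costs at most $e^{-\theta\gamma\ell n+O(n)}$. Take $g=Qg_0Q'^{-1}$. Choose $\kappa<\theta\gamma$ smaller than the reciprocal of a bound for the degrees in $\G$, so that $Q'^{-1}B(e^{\kappa n})\subset B(e^n)$. Then all the assertions hold for $\ell_0$ large.
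\end{proof}

\subsection{Proof of Theorem \ref{sym}}\label{entropy}
Let $q(x)\le\infty$ be the least constant for which the conclusion of Lemma \ref{few} holds. It is a measurable function, and it is finite exactly when $G_x\to V$ is not onto. By \eqref{heq} this condition is $\Z^k$-invariant. Suppose that the theorem fails. Then $q(x)<\infty$ almost everywhere.

Let $K$ and $p_0$ be large integers, to be specified at the end, and put $L=K^{p_0+1}$.

\medskip\noindent\emph{Step 1: reading the shape of $h_x$ at a distant time.}
Let $t_0=-C_1na_0$, where $C_1\ge1$ is an integer with $C_1\chi_i(a_0)\ge3$ for all $\chi_i\in[\chi]$. Let $r'$ be large in terms of $L$. Let $Z_0(x)$ be the $r'$-jet of $W_{t_0x}$ at $0$, read in a fixed finite atlas of $M$ and rounded to precision $e^{-r'n}$. We give $Z_0$ one exceptional value when this jet exceeds $e^n$. Then $Z_0$ has at most $e^{Cn}$ values for some $C$. Corollary \ref{indep} provides $t$ and $Z(x)=Z_0(tx)$ such that, for all integers $0\le T\le L$ and $1\le\ell\le L$,
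\begin{equation}\label{H1}
H(D_{Tna,\delta}\mid Z)\ge d_X\kappa\ell n-n,\qquad\delta=e^{-\kappa\ell n}.
\end{equation}

Let $x,x'$ be good with $Z(x)=Z(x')$. Then $h_{(t+t_0)x}$ and $h_{(t+t_0)x'}$ are $e^{-\theta r'n+o(n)}$-close on $B(e^{-n})$. Put $b=t+t_0-Tna$, where $0\le T\le L$. Since $\chi(t)$ is bounded, $P(b,x^T)$ maps the ball $B(e^n)$ of $E$ into $B(e^{-n})$. For the same reason, the Lipschitz constant of $\rho_l(-b)$ on $V$ is at most $e^{\tau Ln+O(n)}$, whatever the value of $r'$. So for $r'$ large, \eqref{heq} gives
\begin{equation}\label{match}
\dist(h_{x'^T}(g'w),h_{x^T}(w))\le e^{-Ln}\qquad(w\in B(e^n)),
\end{equation}
where $g'=P(b,x'^T)^{-1}P(b,x^T)=Q(b,x'^T)^{-1}Q(b,x^T)$. By \eqref{PQ}, $\|g'^{\pm1}\|\le e^{o(n)}$.

\medskip\noindent\emph{Step 2: the past predicts part of the future.}
Let $Y_j(x)$ be the atom of $\D_{e^{-C_0n}}$ containing $x_{c_j}$. Then $H(Y_j)\le dC_0n+O(1)$. Fix integers $\ell\ge\ell_0$ and $S\ge0$, and an integer $T$ with $S+\sigma\ell\le T\le L-\ell$. Let $Y^*(x)$ be the atom of $\D_{e^{-\sigma\ell n}}$ containing $x_{Sna}$. Put $\delta=e^{-\kappa\ell n}$ and
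\[
\mathcal P=(Y^*,Y_S,\dots,Y_{T-1}),\qquad\mathcal F=(Y_T,\dots,Y_{T+\ell-1}),\qquad D=D_{Tna,\delta}.
\]

If two points have the same $\mathcal F$, then \eqref{u} shows that the unstable components of $\log u_T$ are at most $e^{-\ell n+o(n)}\le\delta$. Hence
\begin{equation}\label{H2}
H(D\mid\mathcal F)\le(d_X-d^u)\kappa\ell n+O(1).
\end{equation}

Now fix a good point $x$, and let $x'$ range over the good points with the same $(\mathcal P,Y_T,Z)$. Write $h=h_{x^T}$. We may assume that $q(x^T)\le n$. Apply Lemma \ref{closing} on the time interval $[S,T]$, and combine it with \eqref{match}. For each $x'$ we get a pair $(g,v)$ with $\|g^{\pm1}\|\le e^{O(n)}$, $|\log v|\le1$ and
\[
\dist(h(gw),v\,h(w))\le\delta\qquad(w\in B(n+1)).
\]
These pairs can be divided into $e^{O(n)}$ classes such that $(g_1^{-1}g_2,v_1^{-1}v_2)$ is $e^{-n}$-close to the identity for any two pairs in one class. For two such pairs and $w\in B(n)$, put $w'=g_1^{-1}g_2w\in B(n+1)$. Then
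\[
\dist(h(w'),v_1^{-1}v_2h(w))\le\dist(v_1h(w'),h(g_1w'))+\dist(h(g_2w),v_2h(w))\le2\delta .
\]
By Lemma \ref{few}, all the elements $v$ are covered by $e^{O(n)}\delta^{1-\dim V}$ balls of radius $\delta$. By Lemma \ref{closing}(2), $D(x')$ then takes at most $e^{O(n)}\delta^{1-d^u}$ values. The points that are not good contribute $o(n)$ to the conditional entropy of $D$, and $H(Y_T)=O(n)$. Therefore
\begin{equation}\label{H3}
H(D\mid\mathcal P,Z)\le(d^u-1)\kappa\ell n+O(n).
\end{equation}

By the chain rule,
\[
H(D\mid Z)-H(D\mid\mathcal P,Z)=I(D;\mathcal P\mid Z)\le I(\mathcal F;\mathcal P\mid Z)+H(D\mid\mathcal F).
\]
Inserting \eqref{H1}, \eqref{H2} and \eqref{H3}, we find $\ell_1\ge\ell_0$, independent of $K$ and $p_0$, such that
\begin{equation}\label{gain}
I(\mathcal F;\mathcal P\mid Z)\ge\kappa\ell n-O(n)\ge\kappa\ell n/2\qquad\text{if }\ell\ge\ell_1 .
\end{equation}

\medskip\noindent\emph{Step 3: exhausting the entropy.}
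Take $K\ge\max(\ell_1,4\sigma,16d\sigma/\kappa)$ and $p_0>8dC_0/\kappa$. For $1\le p\le p_0+1$, cut the sequence $Y_0,\dots,Y_{L-1}$ into consecutive blocks of length $K^p$. Let $H_p$ be the sum of the entropies of these blocks, each conditioned on $Z$.

Let $\ell=K^p$ with $p\le p_0$. Consider a block of length $K\ell$ that starts at $S$, and let $\mathcal F_0,\dots,\mathcal F_{K-1}$ be its sub-blocks of length $\ell$. Estimate \eqref{gain} applies to every $\mathcal F_i$ with $i\ge\sigma$, and so to at least $K/2$ of them. Also $H(Y^*)\le d\sigma\ell n+O(1)\le\kappa K\ell n/8$. Hence
\begin{align*}
H(\mathcal F_0,\dots,\mathcal F_{K-1}\mid Z)&\le H(Y^*)+\sum_iH(\mathcal F_i\mid Y^*,\mathcal F_0,\dots,\mathcal F_{i-1},Z)\\
&\le\sum_iH(\mathcal F_i\mid Z)-\kappa K\ell n/8 .
\end{align*}
Summing over the blocks gives $H_{p+1}\le H_p-\kappa Ln/8$. But $H_1\le L(dC_0n+O(1))$. So $H_{p_0+1}<0$ for large $n$, which is absurd. This proves Theorem \ref{sym}.\qed

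\begin{corollary}\label{diffeo}
We have $d=d_X$ and $\R^d=E^u=\bigoplus_{[\chi]}E^{[\chi]}$, where $\chi$ runs over the exponents of $\rho_l$. For almost every $x$, each map $h_x:E^{[\chi]}\to N^{[\chi]}$ is a diffeomorphism with polynomial inverse.
\end{corollary}

\begin{proof}
For $(g,v)\in G_x$ we have $h_x(g(0))=v$. So the stabilizer $G'$ of $0$ lies in the kernel of $G_x\to V$, and Theorem \ref{sym} gives $\dim E\ge\dim G_x/G'\ge\dim V$. Sum this over the rays $[\chi]$. Since $d\le d_X$, equality holds throughout, which proves the first assertion.

It follows that the orbit of $0$ is open in $E$, and that $G_x/G'\to V$ is a covering, hence a diffeomorphism. We obtain a smooth open embedding $p_x:V\to E$ with $h_x\circ p_x=\id$. Its image $\{w:p_x(h_x(w))=w\}$ is also closed, so it is $E$. Finally, with $y=(-na_0)x$, formula \eqref{heq} gives $p_x=P(na_0,y)\circ p_y\circ A^{-n}$. By Lemma \ref{zoom}, $p_x$ is a locally uniform limit of polynomials of bounded degree.
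\end{proof}

\section{Regularity of the conjugacy}\label{regularity}

We return to the full map $h_x:\R^d\to N$. Note that $W_x$ is now a local diffeomorphism at $0$.

\subsection{Polynomial lifts of the coarse Lyapunov cosets}

\begin{lemma}\label{fibre}
For almost every $x$ we have $h_x^{-1}(e)=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $h_x(w)=e$, where $w=\sum w^{[\chi]}\ne0$. The rays with $w^{[\chi]}\neq0$ are all positive on $a_0$, so one of them, say $[\chi]$, is an extreme ray of the cone that they span. Hence there are $b\in\Z^k$ and $\tau>0$ such that $-\tau\le\lambda(b)<0$ for all exponents $\lambda\in[\chi]$, and $\lambda(b)\le-2\tau/\theta$ for all exponents in the other rays present in $w$. Finitely many vectors $b$ suffice for all $w$.

For good $x$ and large $n$, the points $P(nb,x)w$ and $P(nb,x)w^{[\chi]}$ lie in $B(1)$, at distance at most $e^{-2\tau n/\theta+o(n)}$ from each other. By \eqref{heq},
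\[
\dist(\rho_l(nb)h_x(w^{[\chi]}),e)\le e^{-2\tau n+o(n)}.
\]
No nontrivial element of $N^{[\chi]}$ is contracted so fast. Thus $h_x(w^{[\chi]})=e$, contrary to Corollary \ref{diffeo}.
\end{proof}

Let $S_x$ be the set of $v\in N$ with the following two properties. The fibre $h_x^{-1}(v)$ is a single point, and for each $[\chi]$ there is a polynomial map $p:N^{[\chi]}\to\R^d$ with $h_x(p(u))=vu$ for all $u\in N^{[\chi]}$. By $\sigma$-compactness these are Borel conditions on $(h_x,v)$. We have shown that $e\in S_x$ almost everywhere, and \eqref{heq} gives $S_{a_0x}=AS_x$.

\begin{lemma}\label{returns}
Every set $\Omega\subset\s(M)$ of positive measure contains a point $x$ with the following property. For all $v$ in a subset of $N$ of positive Haar measure, there is $y\in\Omega$ with $S_x=vS_y$.
\end{lemma}

\begin{proof}
A polynomial automorphism has constant Jacobian. The derivatives at $0$ of the diffeomorphisms of Corollary \ref{diffeo} conjugate the linear part of $P$ to the action of $\rho_l$ on $\n$. Hence there is a positive measurable function $\omega$ with
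\[
|\det DP(-na_0,x)|=|\det A|^{-n}\,\omega(x)/\omega(x^-),\qquad x^-=(-na_0)x .
\]
By Lusin's theorem we may assume that $\Omega$ is compact, and that $\omega$ and $x\mapsto W_x$ are continuous on it, the latter in the $C^\infty$ topology on compact sets. Shrinking $\Omega$, we find $\varrho>0$ and an open ball $B\subset M$ such that, for all $x\in\Omega$, the map $W_x$ embeds $B(2\varrho)$ and $x_0\in B\subset W_x(B(\varrho))$. We also arrange that $\phi(B)$ lies in an embedded ball of $X$. Below, $W^{-1}$ always denotes the local inverse with values near $0$.

Choose a compact set $\Omega'$ with the same continuity properties and with $\mu(\Omega')>1-\mu(\Omega)/4$. For large $n$, the good points $x\in\Omega$ with $x^-\in\Omega'$ have measure at least $\mu(\Omega)/2$. Each of them defines a smooth section of $f^n$ over $B$,
\[
s_x=W_{x^-}\circ P(-na_0,x)\circ W_x^{-1}.
\]
Its image has exponentially small diameter, and volume at least $c|\det A|^{-n}$ with $c>0$ fixed. Since $f^n$ is a local diffeomorphism along each smooth section, two such sections are equal or have disjoint images. So there are $O(|\det A|^n)$ of them. Thus there is a compact set $\Omega_n$ of these points, of measure at least $c'|\det A|^{-n}$, which all define the same section $s$.

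Put $\Sigma_n=\{\phi(y_0):y\in\Omega_n\}$. As $B$ is connected, $\phi\circ s=\beta\circ\phi$ for a single inverse branch $\beta$ of $A^n$. For $y\in\Omega_n$ we get $\phi(y_{-na_0})\in\beta(\Sigma_n)$. Hence $\mu(\Omega_n)\le|\det A|^{-n}\nu(\Sigma_n)$, that is, $\nu(\Sigma_n)\ge c'$.

Choose $x(n)\in\Omega_n$, and pass to a subsequence along which $x(n)\to x\in\Omega$. Along it, $\Sigma=\limsup\Sigma_n$ has measure at least $c'$. Let $\xi\in\Sigma$. Along a further subsequence there are $y(n)\in\Omega_n$ with $\phi(y(n)_0)=\xi$ and $y(n)\to y\in\Omega$. Consider
\[
g_n=P(-na_0,x(n))^{-1}\circ\big(W_{x(n)^-}^{-1}\circ W_{y(n)^-}\big)\circ P(-na_0,y(n)).
\]
The middle factor is defined on a fixed ball and has bounded derivatives of each order. We have $W_{x(n)}\circ g_n=W_{y(n)}$ on balls whose radii tend to infinity. Since the two sections agree, $g_n=W_{x(n)}^{-1}\circ W_{y(n)}$ on $W_{y(n)}^{-1}(B)$. So $g_n$ converges on an open set.

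By Lemma \ref{zoom}, $g_n$ converges locally uniformly on $\R^d$ to a polynomial map $g$, and $W_x\circ g=W_y$. Exchanging $x$ and $y$ gives a polynomial inverse of $g$. Put $v=h_x(g(0))$. Then $\phi(x_0)v=\xi$, and uniqueness of lifts gives $h_x\circ g=vh_y$. This implies $S_x=vS_y$. The set of all $v$ for which $h_x\circ g=vh_y$, with $y\in\Omega$ and $g$ a polynomial automorphism, is $\sigma$-compact. Its image under $v\mapsto\phi(x_0)v$ contains $\Sigma$, so it has positive Haar measure.
\end{proof}

\begin{proposition}\label{conull}
For almost every $x$, the set $S_x$ has full Haar measure in $N$.
\end{proposition}

\begin{proof}
Let $U$ be the unit ball of $N$, and let $m(x)$ be the Haar measure of $U\setminus S_x$. Since $S_{a_0x}=AS_x$, it suffices to show that $m=0$ almost everywhere. Suppose not. By Birkhoff's theorem there is a set $\Omega$ of positive measure on which $e\in S_y$ and the Ces\`aro limit of $m((ja_0)y)$ is positive.

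Lemma \ref{returns} gives $x$ and a compact set $S\subset N$ of positive measure such that each $v\in S$ satisfies $S_x=vS_y$ for some $y\in\Omega$. In particular $S\subset S_x$. For such $v$ and $y$,
\[
m((ja_0)y)\le m_j(v):=\mathrm{Haar}\{u\in U:\ v\,A^{-j}(u)\notin S\}.
\]
By continuity of translations in $L^1(N)$ we have $\int_Sm_j\to0$. By Fatou's lemma this contradicts the positivity of the Ces\`aro limits.
\end{proof}

\subsection{The global section}
The following is the polynomial case of a lemma from Margulis's proof of superrigidity (see \cite[\S3.4]{Zi}).

\begin{lemma}\label{separate}
Let $F$ be a measurable function on $\R^i\times\R^j$. Suppose that $F(\cdot,t)$ agrees almost everywhere with a polynomial for almost every $t$, and that the same holds for $F(u,\cdot)$ for almost every $u$. Then $F$ agrees almost everywhere with a polynomial.
\end{lemma}

\begin{proof}
The degree of $F(\cdot,t)$ is bounded for $t$ in some set $B$ of positive measure. Interpolation at generic nodes $u_\alpha$ gives $F(u,t)=\sum_\alpha p_\alpha(u)F(u_\alpha,t)$ almost everywhere on $\R^i\times B$, with polynomials $p_\alpha$. The right side agrees almost everywhere with a polynomial $F'$. For almost every $u$, the polynomials $F(u,\cdot)$ and $F'(u,\cdot)$ agree on a set of positive measure, so they are equal.
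\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Fix $x$ with $S_x$ of full measure, and let $p=h_x^{-1}$ on $S_x$. Choose a basis $\xi_1,\dots,\xi_d$ of $\n$ from the spaces $\n^\lambda$, in order of decreasing $\lambda(a_0)$. Since $[\n^\lambda,\n^{\lambda'}]\subset\n^{\lambda+\lambda'}$, the first $i$ vectors span an ideal. Let $N_i$ be the corresponding normal subgroup. By the definition of $S_x$, for $v\in S_x$ the map $t\mapsto p(v\exp t\xi_i)$ agrees with a polynomial wherever it is defined.

We claim that for almost every $v$, the map $u\mapsto p(vu)$ agrees almost everywhere with a polynomial on $N_i$. This is trivial for $i=0$. If it holds for $i$, then Lemma \ref{separate} applies to
\[
(u,t)\mapsto p(vu\exp t\xi_{i+1}),\qquad(u,t)\in N_i\times\R,
\]
for almost every $v$, because conjugation by $\exp t\xi_{i+1}$ is linear on $N_i$. This gives the claim for $i+1$.

Taking $i=d$, we obtain a polynomial map $p:N\to\R^d$ with $h_x\circ p=\id$ almost everywhere, and hence everywhere. The $C^\infty$ map $s=W_x\circ p:N\to M$ satisfies $\phi(s(u))=\phi(x_0)u$. Lift $\phi$ and $s$ to the universal covers, and precompose the lift of $s$ with a left translation. We get a $C^\infty$ map $\tilde s:N\to\widetilde M$ with $\tilde\phi\circ\tilde s=\id$. Its image is closed, being the fixed point set of $\tilde s\circ\tilde\phi$. It is open by invariance of domain. So $\tilde s$ is onto, and $\tilde\phi$ is a homeomorphism with $C^\infty$ inverse $\tilde s$.
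\end{proof}

\section{Sharpness of the hypotheses}\label{sharp}

Critical points do occur in Theorem \ref{main}. Let $\psi$ be a $C^\infty$ homeomorphism of $\R/\Z$ with $\psi(t)=t^3$ near $0$ and with no other critical point. The maps $f_m(y)=\psi(m\psi^{-1}(y))$ commute. They are smooth away from $0$ and equal to $m^3y$ near $0$, so they are $C^\infty$. The pair $f_2,f_3$ satisfies (E) and (R), and $f_m$ has a critical point at $\psi(1/m)$. So the conjugacy cannot always be a diffeomorphism.

In Theorem \ref{semi}, expansion of the linear action cannot be weakened to hyperbolicity. As Katok and Lewis observed \cite{KL}, an action by toral automorphisms lifts to the real blow-up of the torus at the origin. The blow-down map is a semiconjugacy that is not a covering.

Finally, on tori (R) is exactly the condition for rigidity.

\begin{proposition}
Let $\rho_l$ be an action of $\Z^k_+$ on $\T^d$ by nonsingular integer matrices that satisfies \textup{(E)} but not \textup{(R)}. Then for some $q$ there is an action by $C^\infty$ local diffeomorphisms homotopic to the maps $\rho_l(qa)$ for which the conclusion of Theorem \ref{main} fails.
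\end{proposition}

\begin{proof}
Let $\zeta$ violate (R). After replacing $a$ by $qa$, its values generate an infinite cyclic group. So $\zeta(a)=\vartheta^{m(a)}$ for a generator $\vartheta$, with $m$ linear and $m(a_0)>0$. By (E), $\vartheta$ is an algebraic integer with all conjugates outside the unit circle. Since each $\zeta(a)$ is an algebraic integer, $m\ge0$ on $\Z^k_+$.

As the action is abelian, $\K=\Q(\vartheta)$ is both a quotient $\pi:\Q^d\to\K$ and a submodule $\jmath:\K\to\Q^d$. Normalize so that $\pi$ induces a map from $\T^d$ onto the torus $Y=(\K\otimes\R)/\mathcal O_\K$, and so that $\pi\jmath$ is $0$ or $1$. For a continuous map $u:Y\to\K\otimes\R$ put $\psi(x)=x+\jmath u(\pi x)$.

If $\pi\jmath=1$, choose $u$ so that $\id+u$ conjugates $\vartheta$ to a nearby smooth expanding map of $Y$ with a different Jacobian at its fixed point $0$. If $\pi\jmath=0$, take $u=\sum_{i\ge0}\vartheta^{-i}c\circ\vartheta^i$, where $c$ is smooth and $\operatorname{tr}Dc(0)\ne0$. Then $u-\vartheta^{-1}u\circ\vartheta=c$, and taking traces at $0$ shows that $u$ is not $C^1$.

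In both cases $\psi$ is a homeomorphism that is not $C^1$, while the maps $\psi\rho_l(a)\psi^{-1}$ are $C^\infty$ local diffeomorphisms. A conjugacy between affine expanding maps of tori is affine. So no conjugacy from an affine action to this action is $C^1$.
\end{proof}

\end{document}
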